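\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Rainbow trees in uniformly coloured graphs via backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aigner-Horev, Hefetz, and Lahiri proved that if the edges of $\GG(n,\omega(1)/n)$ are coloured uniformly at random with $n$ colours, then any given bounded-degree tree on at most $(1-\eps)n$ vertices a.a.s.\ has a rainbow copy. Their proof, and the later proof by coupling, both rest on theorems about embedding trees in expanders. We give a short proof from first principles, which also works in $\GG(n,C/n)$. The tree is embedded greedily, level by level, and a vertex is abandoned at its second setback. A union bound shows that few vertices are lost in this way.

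We also include a short derivation of the second main theorem of the same authors, on rainbow spanning trees in randomly perturbed graphs.
\end{abstract}

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{rainbow} if no two of its edges have the same colour. In a \emph{$k$-uniform} colouring, the edges receive independent colours, each uniformly distributed in $[k]$. We abbreviate ``with probability tending to $1$ as $n\to\infty$'' to a.a.s.

Long paths in $\GG(n,C/n)$ were found by Fernandez de la Vega~\cite{Vega79} and by Ajtai, Koml\'os, and Szemer\'edi~\cite{AKSz}. Fernandez de la Vega~\cite{Vega88} went on to embed any given bounded-degree tree that occupies a small fraction of the vertices. Alon, Krivelevich, and Sudakov~\cite{AKS} reached all bounded-degree trees on $(1-\eps)n$ vertices. They pass to a large subgraph with good expansion, split it using the Local Lemma, cut the tree into pieces, and embed each piece by the theorem of Friedman and Pippenger~\cite{FP}. Balogh, Csaba, Pei, and Samotij~\cite{BCPS} improved this result by using Haxell's extension~\cite{Haxell} of that theorem.

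The rainbow version is due to Aigner-Horev, Hefetz, and Lahiri~\cite{AHL}. They work with edge probability $\omega(1)/n$ and apply the machinery of~\cite{AKS} to a sequence of rainbow expanders. Katsamaktsis, Letzter, and Sgueglia~\cite{KLS} observed that the result, even with edge probability $C/n$, follows from the uncoloured theorem by a coupling of Ferber and Krivelevich~\cite{FK}, which goes back to McDiarmid~\cite{McD}; see~\cite{AHPT} for recent uses of this coupling. This is the simplest earlier proof that we know of. The coupling is short, but it leaves the embedding of the tree to~\cite{AKS} or~\cite{BCPS}.

\subsection{Our results}

Our main contribution is a direct proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, let $d\ge2$ be an integer, and set
\[
C:=\frac{4d}{\eps^2}\ln\frac{100d^3}{\eps}.
\]
Suppose that $p\ge C/n$, that $k\ge n$, and that $T$ is a tree with $v(T)\le(1-\eps)n$ and $\Delta(T)\le d$. Then a $k$-uniformly coloured $\GG(n,p)$ a.a.s.\ contains a rainbow copy of $T$.
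\end{theorem}

Taking $k=n$ and $p=\omega(1)/n$ gives~\cite[Theorem~1.1]{AHL}. Taking $k=n$ and $p=C/n$ gives~\cite[Conjecture~1.2]{AHL}, first confirmed in~\cite{KLS}.

The proof analyses one greedy procedure, which handles vertices and colours together. It uses no expansion property, no decomposition of the tree, no coupling, and no earlier embedding theorem. Its only estimates are the union bound and the inequalities $1-x\le e^{-x}$ and $\binom ns\le(en/s)^s$. The saving is possible because $T$ is given in advance, so the graph can be exposed to suit $T$. The expander method finds all uncoloured trees at once, which Theorem~\ref{thm:main} does not require.

Three ideas in the proof have well-known precedents. Exposing a random graph during a search that retreats from dead ends is a classical way to find long paths~\cite{AKSz,Vega79,KS}. Explaining the setbacks of an algorithm by witness trees, and then counting these, is familiar from algorithmic versions of the Local Lemma~\cite{Beck,MT}. The fact that a newly exposed edge has an unused colour with probability at least $\eps$ also underlies the coupling in~\cite{FK}. What we add is a backtracking rule for trees under which the size of a witness bounds the number of vertices lost.

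\medskip

The second main theorem of~\cite{AHL} is a rainbow version of a result of Krivelevich, Kwan, and Sudakov~\cite{KKS}. We derive it as well, so that both main theorems have complete elementary proofs here.

\begin{theorem}\label{thm:perturbed}
For all $\delta,\alpha>0$ and every integer $d\ge2$, there is a constant $C$ with the following property. Suppose that $p\ge C/n$, that $k\ge(1+\alpha)n$, that $G$ is a graph on $[n]$ with minimum degree at least $\delta n$, and that $T$ is an $n$-vertex tree with $\Delta(T)\le d$. Then a $k$-uniformly coloured $G\cup\GG(n,p)$ a.a.s.\ contains a rainbow copy of $T$.
\end{theorem}

This contains~\cite[Theorem~1.3]{AHL}, and our derivation is a streamlined form of the one given there. The statement with $C/n$ was first proved in~\cite{KLS}, where it is also shown, by a longer argument, that $n-1$ colours suffice.

\section{Almost-spanning rainbow trees in random graphs}\label{sec:main}

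This section contains the proof of Theorem~\ref{thm:main}. We describe the procedure in Section~\ref{sec:procedure}, establish three properties of it in Section~\ref{sec:aux}, and combine them in Section~\ref{sec:proof}. Throughout, $n$ is large and
\[
m:=\left\lceil\frac{\eps n}{4d}\right\rceil,\qquad q:=\frac{\eps}{100d^3},\qquad \theta:=\frac{\eps}{6d}.
\]

\subsection{The embedding procedure}\label{sec:procedure}

We speak of the \emph{nodes} of $T$ and the \emph{vertices} of the random graph. Root $T$ arbitrarily; the \emph{depth} of a node is its distance from the root. We maintain a rainbow embedding of a subtree of $T$ which is either empty or contains the root. A vertex is \emph{fresh} until a node is mapped to it, \emph{live} while it is in the image, and \emph{erased} once it has left the image. Erased vertices are never used again.

Start with the empty embedding. As long as some node is unembedded and at least $\eps n/2$ vertices are fresh, perform the following round, making all choices by some fixed rule.

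\begin{itemize}
\item[(E.1)] Choose an unembedded node $y$ of least depth. If $y$ is the root, map it to a fresh vertex and end the round. Otherwise, let $v$ be the image of the parent of $y$.

\item[(E.2)] Make an \emph{attempt at $v$}: choose $m$ unexposed pairs $vw$ with $w$ fresh, and expose which of them are edges, together with their colours. If one of them is an edge $vw$ whose colour is not on the current tree, map $y$ to $w$. Otherwise the attempt \emph{fails}, and $v$ receives a \emph{strike}.

\item[(E.3)] While some live vertex $u$ has two strikes, \emph{kill} $u$: erase $u$ and all of its live descendants, and give one strike to the parent of $u$, if there is one.
\end{itemize}

Here the vertex $w$ produced by a successful attempt at $v$ is a \emph{child} of $v$, and the depth of a vertex is that of its node. We keep this terminology after vertices are erased. The node of an erased vertex becomes unembedded again. Note that only the vertex $u$ in (E.3) counts as killed; its live descendants are merely erased.

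\subsection{Auxiliary results}\label{sec:aux}

We first check that the procedure is well defined.

\begin{lemma}\label{lem:attempts}
At most $d+1$ attempts are made at any vertex, and the $m$ pairs required in {\rm(E.2)} always exist. Conditionally on the past, each attempt fails with probability at most $q$.
\end{lemma}

\begin{proof}
When an attempt at $v$ is due, $v$ has at most $d-1$ live children and at most one strike. Each earlier attempt at $v$ either produced a child that is still live, or led to a strike against $v$ (by failing, or by producing a child that was killed). So there were at most $d$ earlier attempts at $v$.

A pair $vw$ with $w$ fresh can only have been exposed by an attempt at $v$. Hence at least $\eps n/2-dm\ge m$ such pairs are unexposed. At least $\eps k$ colours are absent from the current tree, so the attempt fails with probability at most $(1-\eps p)^m\le e^{-\eps^2C/(4d)}=q$.
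\end{proof}

The \emph{witness} of a killed vertex $v$ is the set $W(v)$ of all vertices that can be reached from $v$ by a downward path of killed vertices; in particular, $v\in W(v)$. The next lemma is the reason for choosing a node of least depth in (E.1).

\begin{lemma}\label{lem:damage}
If $|W(v)|=j$, then killing $v$ erases at most $2d^j$ vertices.
\end{lemma}

\begin{proof}
Let $z$ be a descendant of $v$ at distance $h\ge1$ from $v$. It suffices to show that $h\le j$, since $1+d+\dots+d^j\le2d^j$.

Let $S$ be the set of live vertices just after $z$ became live, so that $v\in S$. At that moment, by (E.1), every node of smaller depth than $z$ was embedded. Thus, if $u\in S$ lies at least two levels above $z$, then all children of the node of $u$ were embedded in $S$. Until one of their images is killed, no further attempt is made at $u$, and $u$ receives no further strike. So if such a vertex $u$ is killed, then it has a killed child in $S$. Starting from $v$ and applying this $h-1$ times, we obtain a downward path of $h$ killed vertices. This path lies in $W(v)$, so $h\le j$.
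\end{proof}

Let $X_j$ be the number of killed vertices $v$ with $|W(v)|=j$. A large witness requires many failed attempts, and so it is rare.

\begin{lemma}\label{lem:witnesses}
A.a.s.\ $X_j<\theta^jn$ for every $j\ge1$.
\end{lemma}

\begin{proof}
The vertices of a witness of size $j$ receive $2j$ strikes. Exactly $j-1$ of these come from killed children, so the other $j+1$ come from failed attempts. If the witnesses of two distinct vertices meet, then one of these vertices lies in the witness of the other, and so one witness strictly contains the other. Hence the witnesses of size $j$ are pairwise disjoint.

Number the attempts at each vertex chronologically, from $1$ to at most $d+1$. The \emph{pattern} of a witness records, for each of its vertices in breadth-first order, the numbers of the two attempts that led to its strikes, and whether each of them failed or produced a killed child. It does not record the names of the vertices. There are at most $4\binom{d+1}2\le3d^2$ options per vertex, and so at most $(3d^2)^j$ patterns of size $j$.

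The pattern of $W(v)$ determines the \emph{address} from $v$ of each of its $j+1$ failed attempts. Here the address of an attempt at $u$ lists the numbers of the attempts that produced the path from $v$ down to $u$, followed by the number of the attempt itself. An address from $v$ describes at most one attempt.

Fix distinct vertices $v_1,\dots,v_s$ and patterns $P_1,\dots,P_s$ of size $j$. Let $\mathcal E$ be the event that, for every $i$, the vertex $v_i$ is killed and $W(v_i)$ has pattern $P_i$. As the procedure runs, \emph{mark} an attempt if, for some $i$, its address from $v_i$ is one at which $P_i$ prescribes a failure. Whether an attempt is marked is known before the attempt is made. If $\mathcal E$ occurs, then by disjointness there are exactly $(j+1)s$ marked attempts, and all of them fail. Applying Lemma~\ref{lem:attempts} to the marked attempts one after another gives $\Pr[\mathcal E]\le q^{(j+1)s}\le q^{js}$.

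Now take $s:=\lceil\theta^jn\rceil$, so that $\binom ns\le(e/\theta^j)^s\le(e/\theta)^{js}$. By the union bound,
\[
\Pr[X_j\ge\theta^jn]\le\binom ns(3d^2q)^{js}\le\left(\frac{3ed^2q}{\theta}\right)^{js}=\left(\frac{18e}{100}\right)^{js}\le2^{-j\lceil\theta^jn\rceil}.
\]
The last expression is at most $2^{-j}$, and it tends to $0$ as $n\to\infty$ for each fixed $j$. Its sum over $j\ge1$ therefore tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Every round makes an attempt or uses up a fresh vertex, so the procedure stops, by Lemma~\ref{lem:attempts}. By Lemmas~\ref{lem:damage} and~\ref{lem:witnesses}, a.a.s.\ the total number of erased vertices is at most
\[
\sum_{j\ge1}2d^jX_j\le2n\sum_{j\ge1}\left(\frac\eps6\right)^j\le\frac{2\eps n}5.
\]
At most $(1-\eps)n$ vertices are live, so in this event more than $\eps n/2$ vertices are still fresh when the procedure stops. It must therefore have stopped because every node of $T$ is embedded, and the embedding is rainbow by construction. \qed

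\section{Spanning rainbow trees in randomly perturbed graphs}\label{sec:perturbed}

We now deduce Theorem~\ref{thm:perturbed}, following the plan of~\cite{AHL}. Most of $T$ is embedded in the random graph, in a position made uniformly random by the relabelling argument of~\cite{KKS}. The remaining nodes are added by the vertex switchings of~\cite{BMPP,HMMMP}. The difference from~\cite{AHL} is that we find colour-disjoint switchings in advance. The last stage is then deterministic, and there is no need to partition the edges of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:perturbed}]
Set
\[
\eta:=\min\left\{\delta,\frac{\alpha}{1+\alpha}\right\},\qquad
\beta:=\left(\frac\eta2\right)^{2d+2},\qquad
\gamma:=\frac{\beta\eta}{10d^2},\qquad
\eps:=\frac{\gamma}{2(d+2)},
\]
and take $C$ from Theorem~\ref{thm:main}. By monotonicity we may assume that $p=C/n$. Let $n$ be large, let $r:=\lceil\eps n\rceil$, and let $t:=\lfloor\eta n/(4d^2)\rfloor$.

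By deleting leaves, choose subtrees $T_0\subset T_1\subset\dots\subset T_r=T$ such that $T_i$ arises from $T_{i-1}$ by attaching a leaf $y_i$ to a node $x_i$. Choose a set $I$ of $t$ nodes whose closed neighbourhoods $N_T[z]$ are pairwise disjoint and contained in $V(T_0)$. This can be done greedily: at least $n-(d+1)r\ge n/2$ nodes $z$ satisfy $N_T[z]\subseteq V(T_0)$, and each choice rules out at most $d^2+1\le2d^2$ of them.

\medskip
\noindent{\bf Embedding $\boldsymbol{T_0}$.}
Sample a $k$-uniformly coloured $\GG(n,p)$. A.a.s.\ it has maximum degree at most $\ln n$ and, by Theorem~\ref{thm:main}, it contains a rainbow copy of $T_0$. Fix such an outcome, let $A$ be the set of colours on the copy, and extend the embedding to a bijection $V(T)\to[n]$. Now relabel the vertices by a uniformly random permutation. This gives a coloured graph $R$ and a uniformly random bijection $f\colon V(T)\to[n]$ whose restriction to $T_0$ is a rainbow embedding in $R$ with colour set $A$.

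Let $\chi$ be an independent $k$-uniform colouring of $G$, and use it to colour the edges of $G$ that are not in $R$. Relabelling does not change the distribution of a uniformly coloured $\GG(n,p)$, so the whole experiment generates the coloured graph $G\cup R$ with the required distribution.

\medskip
\noindent{\bf Absorbers.}
For distinct $u,v\in[n]$, call $z\in I$ a \emph{$(u,v)$-absorber} if $u,v\notin f(N_T[z])$ and all pairs in
\[
E_z(u,v):=\{uf(z)\}\cup\{vf(z'):z'\in N_T(z)\}
\]
are edges of $G$. By the choice of $I$, distinct $(u,v)$-absorbers have disjoint sets $E_z(u,v)$.

\begin{claim}\label{cl:absorbers}
A.a.s., for all distinct $u,v\in[n]$, there is a set $B(u,v)$ of at least $\gamma n$ $(u,v)$-absorbers such that $\chi$ gives the edges of $\bigcup_{z\in B(u,v)}E_z(u,v)$ distinct colours, none of which is in $A$.
\end{claim}

\begin{proof}
Fix $u$ and $v$, and treat the nodes $z\in I$ in turn. First reveal $f$ on $N_T[z]$, one node at a time. Each image has to fall in $N_G(u)\setminus\{v\}$ or in $N_G(v)\setminus\{u\}$, as appropriate, and at least $\eta n-1-(d+1)t\ge\eta n/2$ vertices of that set are still available. If $z$ is an absorber, reveal $\chi$ on $E_z(u,v)$, one edge at a time. Put $z$ in $B(u,v)$ if each of these colours lies outside $A$ and differs from all colours revealed before it. At least $k-n-(d+1)t\ge\eta k/2$ colours are suitable each time.

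Thus each $z$ joins $B(u,v)$ with conditional probability at least $\beta$. So $|B(u,v)|$ stochastically dominates $\mathrm{Bin}(t,\beta)$, whose mean is at least $2\gamma n$. Chernoff's bound gives $\Pr[|B(u,v)|<\gamma n]\le e^{-\gamma n/4}$, and a union bound over $u$ and $v$ proves the claim.
\end{proof}

\noindent{\bf Completing the embedding.}
Assume the conclusion of Claim~\ref{cl:absorbers}, and let $f_0$ be the restriction of $f$ to $T_0$. For $i=1,\dots,r$, we choose a node $z_i\in I$ and a rainbow embedding $f_i$ of $T_i$ in $G\cup R$ which has image $f(V(T_i))$ and agrees with $f$ on $V(T_0)\setminus\{z_1,\dots,z_i\}$. Each step brings in at most $d+1$ new edges.

Given $f_{i-1}$, let $u:=f_{i-1}(x_i)$ and $v:=f(y_i)$; note that $v$ is not yet covered. Choose $z_i\in B(u,v)$ such that
\begin{itemize}
\item[(A.1)] $z_i\notin\{z_1,\dots,z_{i-1}\}$;
\item[(A.2)] $E_{z_i}(u,v)$ contains no edge of $R$;
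\item[(A.3)] no colour in $\chi(E_{z_i}(u,v))$ appears on $f_{i-1}(T_{i-1})$.
\end{itemize}
Condition (A.1) excludes at most $r$ members of $B(u,v)$, and (A.2) excludes at most $\deg_R(u)+\deg_R(v)\le2\ln n$. The current tree has at most $(d+1)r$ colours outside $A$, and each of them excludes at most one member through (A.3). Since $(d+2)r+2\ln n<\gamma n$, a suitable $z_i$ exists.

Set $f_i(z_i):=v$ and $f_i(y_i):=f(z_i)$, and let $f_i$ agree with $f_{i-1}$ elsewhere. By (A.1) and the choice of $I$, we have $f_{i-1}=f$ on $N_T[z_i]$; also $x_i\ne z_i$, because $y_i\notin V(T_0)$. Hence the edges of $T_i$ at $z_i$ and at $y_i$ are mapped onto $E_{z_i}(u,v)\subseteq E(G)$, and all other edges keep their images. The new edges are coloured by $\chi$, owing to (A.2). Their colours are distinct by the choice of $B(u,v)$, and are not on the old tree by (A.3). So $f_i$ has the required properties, and $f_r$ is a rainbow embedding of $T$.
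\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} E.~Aigner-Horev, D.~Hefetz, and A.~Lahiri, \emph{Rainbow trees in uniformly edge-colored graphs}, Random Structures Algorithms \textbf{62} (2023); arXiv:2105.08315.

\bibitem{AHPT} E.~Aigner-Horev, D.~Hefetz, Y.~Person, and M.~Trushkin, \emph{Rainbow spanning configurations in uniformly coloured pseudorandom graphs}, arXiv:2609.26329, 2026.

\bibitem{AKSz} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, \emph{The longest path in a random graph}, Combinatorica \textbf{1} (1981), 1--12.

\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Embedding nearly-spanning bounded degree trees}, Combinatorica \textbf{27} (2007), 629--644.

\bibitem{BCPS} J.~Balogh, B.~Csaba, M.~Pei, and W.~Samotij, \emph{Large bounded degree trees in expanding graphs}, Electron. J. Combin. \textbf{17} (2010), R6.

\bibitem{Beck} J.~Beck, \emph{An algorithmic approach to the Lov\'asz local lemma.~I}, Random Structures Algorithms \textbf{2} (1991), 343--365.

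\bibitem{BMPP} J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person, \emph{Embedding spanning bounded degree graphs in randomly perturbed graphs}, Mathematika \textbf{66} (2020), 422--447.

\bibitem{FK} A.~Ferber and M.~Krivelevich, \emph{Rainbow Hamilton cycles in random graphs and hypergraphs}, Recent Trends in Combinatorics, Springer, 2016, 167--189.

\bibitem{Vega79} W.~Fernandez de la Vega, \emph{Long paths in random graphs}, Studia Sci. Math. Hungar. \textbf{14} (1979), 335--340.

\bibitem{Vega88} W.~Fernandez de la Vega, \emph{Trees in sparse random graphs}, J. Combin. Theory Ser. B \textbf{45} (1988), 77--85.

\bibitem{FP} J.~Friedman and N.~Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987), 71--76.

\bibitem{HMMMP} M.~Hahn-Klimroth, G.~S.~Maesaka, Y.~Mogge, S.~Mohr, and O.~Parczyk, \emph{Random perturbation of sparse graphs}, Electron. J. Combin. \textbf{28} (2021); arXiv:2004.04672.

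\bibitem{Haxell} P.~E.~Haxell, \emph{Tree embeddings}, J. Graph Theory \textbf{36} (2001), 121--130.

\bibitem{KLS} K.~Katsamaktsis, S.~Letzter, and A.~Sgueglia, \emph{Rainbow subgraphs of uniformly coloured randomly perturbed graphs}, Innov. Graph Theory \textbf{2} (2025), 245--273.

\bibitem{KKS} M.~Krivelevich, M.~Kwan, and B.~Sudakov, \emph{Bounded-degree spanning trees in randomly perturbed graphs}, SIAM J. Discrete Math. \textbf{31} (2017), 155--171.

\bibitem{KS} M.~Krivelevich and B.~Sudakov, \emph{The phase transition in random graphs: a simple proof}, Random Structures Algorithms \textbf{43} (2013), 131--138.

\bibitem{McD} C.~McDiarmid, \emph{General percolation and random graphs}, Adv. in Appl. Probab. \textbf{13} (1981), 40--60.

\bibitem{MT} R.~A.~Moser and G.~Tardos, \emph{A constructive proof of the general Lov\'asz local lemma}, J. ACM \textbf{57} (2010), Article~11.

\end{thebibliography}

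\end{document}
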